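# OPTIMAL AMPLIFICATION OF COUPLING FOR SCREENED COULOMB POTENTIALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Yukawa potential binds more easily in the Dirac equation than in the Schrödinger equation. We determine exactly how large this "amplification" can be, over all levels and all central potentials with $-\lambda/r\le V\le0$ and $\lambda\le1$. The optimal factors are given by Bessel functions. At $\lambda=1$ they equal $3.33$ for the first bound state and $4.56$ for the whole discrete spectrum. For the Yukawa potential we prove that no bound state exists when $\mu/m\ge16\lambda/9$.

## I. INTRODUCTION

Whether the exchange of a heavy boson can bind a light fermion depends on a threshold. For the potential $-\lambda e^{-\mu r}/r$ and a particle of mass $m$, the Schrödinger equation has a bound state only if $w=\mu/(m\lambda)$ is below $1.1906$ [1,2].

De Leo and Rotelli [3] noticed that the Darwin term multiplies the coupling by $1+\mu^2/8m^2$. Taken literally, this factor would restore binding for very heavy bosons. They solved the Dirac equation numerically and saw no such "turn-over". They did find that the ground state threshold rises with $\lambda$, reaching $w=1.68$ at $\lambda=1$. Liverts and Mandelzweig [4] later gave approximate analytic solutions of the same problem. These calculations concern one level of one potential. They leave open whether another level, or a mixture of exchanged masses, could be amplified far more.

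For the Schrödinger equation there are many limits on the number of bound states [5,6]. For the Dirac equation there are sufficient conditions for binding [7] and theorems comparing two potentials [8]. There are also Lieb–Thirring estimates, in one dimension [9] and under integrability conditions that exclude a Coulomb singularity [10]. We know of no optimal comparison between the thresholds of the two equations.

In this paper we obtain one for all potentials of the form

$$V(r)=-\lambda\,\frac{\phi}{r},\qquad 0\le\phi\le1,\qquad 0<\lambda\le1, \tag{1}$$

where $\phi$ is any measurable function of $r$. This class contains the Yukawa and Hulthén potentials and all positive mixtures of them with total coupling at most one. Two constants govern the answer:

$$A=\Big(\frac{j_2}{j_\nu}\Big)^2,\qquad A_0=\Big(\frac{j_0}{z_\nu}\Big)^2,\qquad \nu=2\sqrt{1-\lambda^2}. \tag{2}$$

Here $j_\nu$ is the first positive zero of $J_\nu$, and $z_\nu$ is the first positive root of $2zJ_\nu'(z)=(z^2-4)J_\nu(z)$.

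We shall show that in each partial wave the Dirac equation with $V$ has no more levels than the Schrödinger equation with $AV$. For the existence of a first bound state, $A_0V$ suffices. Neither constant can be lowered, for any $\lambda$.

## II. DIRAC EQUATION AND SCREENED COULOMB POTENTIALS

Let $f,g$ be the radial Dirac functions, with $k=\pm(j+\frac12)$ for $l=j\pm\frac12$. Put $x=2m\lambda r$, $F=rf$ and $H=-rg/\lambda$. A prime denotes $d/dx$, and a dot denotes $d/dt$ with $t=\ln x$. At the threshold $E=m$ the Dirac equation is

$$\dot F=-kF-(x+\lambda^2\phi)H,\qquad \dot H=kH+\phi F. \tag{3}$$

The zero-energy Schrödinger equation with potential $BV$ is equivalent to

$$\dot{\hat F}=-k\hat F-Bx\hat H,\qquad \dot{\hat H}=k\hat H+\phi\hat F. \tag{4}$$

Let $N_k$ and $n_l(B)$ be the numbers of bound levels of the two radial problems. They may be infinite.

We use the distinguished self-adjoint extension of the Dirac operator. For $-1/r\le V\le0$, including the critical case, its eigenvalues in $(-m,m)$ are given by a min–max over upper and lower spinors that are smooth and compactly supported away from the origin [11]. After maximizing over the lower spinor, the number of eigenvalues is the largest dimension of a space of upper spinors on which

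$$\int\Big[\frac{|\boldsymbol\sigma\cdot\nabla\varphi|^2}{2m-V}+V|\varphi|^2\Big]d^3r$$

is negative. The construction commutes with the partial wave decomposition. Hence $N_k$ and $n_l(B)$ are the largest dimensions of spaces on which, respectively,

$$q[F]=\int\Big[\frac{(\dot F+kF)^2}{x+\lambda^2\phi}-\phi F^2\Big]dt,\qquad q_B[F]=\int\Big[\frac{(\dot F+kF)^2}{Bx}-\phi F^2\Big]dt \tag{5}$$

are negative. Since $q\le q_1$, we have at once

$$N_k\ge n_l(1). \tag{6}$$

In proving upper bounds on $N_k$ we may assume that $\phi=1$ near the origin. To see this, let $q<0$ on a $d$-dimensional space of test functions. It stays negative when $x$ in the denominator is replaced by $\rho x$, with $\rho<1$ close to one, and when $\phi$ is reset to $1$ on a small interval $(0,\delta)$. After rescaling $x$, a bound with constant $B$ for the special case gives $n_l(\rho B)\ge d$ for the modified potential. Hardy's inequality gives

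$$\int_0^\delta \frac{F^2}{x}\,dx\le4\delta\int\Big(F'+\frac{kF}{x}\Big)^2dx .$$

So $n_l(B)\ge d$ for the original potential, once $4\delta\le 1/(\rho B)-1/B$.

From now on $(F,H)$ and $(\hat F,\hat H)$ are the solutions that are recessive at the origin. By Sturm's oscillation theorem [12], $N_k$ and $n_l(B)$ are the numbers of zeros of $F$ and $\hat F$ in $(0,\infty)$. As in the variable phase method [13], we write $s=F/H=\cot\theta$ and $h=\hat F/\hat H=\cot\hat\theta$. Then

$$\dot s=-2ks-x-\phi(s^2+\lambda^2),\qquad \dot h=-2kh-Bx-\phi h^2, \tag{7}$$

$$\dot\theta=k\sin2\theta+\phi\cos^2\theta+(x+\lambda^2\phi)\sin^2\theta . \tag{8}$$

The equation for $\hat\theta$ has $Bx$ in place of $x+\lambda^2\phi$. Both angles cross odd multiples of $\pi/2$ only upwards. Moreover, for $B>1$,

$$\text{if }\ \hat\theta\ge\theta\ \text{ at some }\ x\ge\frac{\lambda^2}{B-1},\ \text{ then }\ \hat\theta\ge\theta\ \text{ for all larger }x. \tag{9}$$

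The difficulty therefore lies at small $x$. We shall control that region by means of the Coulomb solutions.

**The Coulomb solutions.** For $\phi=1$ and $k=\pm1$ we have $H=J_\nu(2\sqrt x)$ and $\hat H=J_2(2\sqrt{Bx})$. Set

$$c=\nu+1,\qquad \alpha=\frac{c+1}4\in[\tfrac12,1),\qquad\text{so that}\qquad\lambda^2=4\alpha(1-\alpha).$$

Let $a_n=j_{\nu,n}^2/4$, where $j_{\nu,n}$ is the $n$-th positive zero of $J_\nu$, and let $a=a_1$. For $k=-1$, the product formula for $J_\nu$ gives $s=S_\nu(x)$, where

$$S_\nu=2\alpha-u,\qquad u=\sum_n\frac{x}{a_n-x}=\frac xc+\frac{x^2}{c^2(c+1)}+\cdots . \tag{10}$$

In particular $a>c\sqrt{c+1}$. On $(0,a)$ we abbreviate

$$S=S_\nu(x),\quad T=S_2(Bx),\quad R=S^2+\lambda^2,\quad v=1/u',\quad b=-v'.$$

Here $T$ is the Coulomb value of $h$, and $v,b>0$. For $k=+1$ the Coulomb values of $s$ and $h$ are $S-2$ and $T-2$. Because $\phi\le1$, the solutions of (7) lie above their Coulomb values up to the first poles of the latter.

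Equation (7) and its first two derivatives give

$$xS'=2S-x-R,\qquad xv'=v(2S-1-v),\qquad xb'=2-(v+1)b-\frac{xb^2}{v}, \tag{11}$$

with $v(0)=c$ and $b(0)=2/(c+1)$.

Suppose $\nu>0$, so that $b(0)<1$. At a first point where $b=1$ we would have $v>1-x$. Then $xb'=1-v-x/v<0$, which is impossible. Thus $b\le1$, and by continuity this holds for $\nu=0$ as well.

Next, $\chi=(v+1)b-2$ vanishes at the origin and satisfies $x\chi'=-(v+1)(\chi+xb^2/v)-xb^2$. It cannot become positive. So $-v'\le 2vu'/(v+1)\le2cu'/(c+1)$, and integration gives the second of the bounds

$$b\le1,\qquad 1-\frac vc\le\frac{2u}{c+1}. \tag{12}$$

**Coulomb inequalities for $B=A$.** With this choice the first poles of $S$ and $T$ coincide. Their difference is

$$e=T-S=e_0-\sum_{n\ge2}\Big[\frac x{\tilde a_n-x}-\frac x{a_n-x}\Big],\qquad e_0=2(1-\alpha),\qquad\tilde a_n=\frac{j_{2,n}^2}{4A}.$$

Watson's formula [14] states that

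$$\partial_\nu\ln j_{\nu,n}=2\int_0^\infty K_0(2j_{\nu,n}\sinh y)\exp(-2\nu y)\,dy .$$

Since $K_0$ decreases, it has the known consequence that $j_{\nu,n}/j_{\nu,1}$ decreases with $\nu$. Hence $\tilde a_n\le a_n$, and $e$ is decreasing and concave on $[0,a]$.

We also have $xe'=2e-(A-1)x+\lambda^2-e(S+T)$. The left side is bounded at $x=a$ while $S+T\to-\infty$, so $e(a)=0$. With $\epsilon=-e'$ we obtain

$$0\le e\le e_0,\qquad \epsilon_0\equiv\frac A3-\frac1c\le\epsilon\le\frac e{a-x}. \tag{13}$$

The condition $e''(0)\le0$ and Eq. (10) give the first of the bounds

$$A\ge\frac3{c\sqrt\alpha},\qquad A-1\ge\frac{11e_0}{4c},\qquad (A-1)a>\lambda^2 . \tag{14}$$

The second follows from $\alpha^{-1/2}\ge1+e_0/4$ and $3-c=2e_0$. The third follows from $a>c$ and $\lambda^2\le2e_0$.

Now define $p=(S-2xS')/(T-2xT')$. By (10), its numerator and denominator are positive. We claim that on $(0,a)$

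$$S\le pT,\qquad pT^2\le R. \tag{15}$$

The first inequality is equivalent to $S\epsilon\le e/v$, which is clear for $S\le0$. For $S>0$ it suffices by (13) to show that $x+Sv\le a$. This function has derivative $-Sb<0$. Its initial value is $c(c+1)/2\le c\sqrt{c+1}<a$.

For the second inequality, (11) gives

$$2(S-2xS')=R+x\Big(1+\frac3v\Big),\qquad 2(T-2xT')=T^2+x\Big(A+\frac3v+3\epsilon\Big).$$

So we must show that

$$Y\equiv\Big(1+\frac3v\Big)\Big(\frac{T^2}R-1\Big)\le A-1+3\epsilon .$$

At $x=0$ this reads $(4\alpha+2)/(c\alpha)\le2A$. It follows from (14), because $4\alpha+2\le6\sqrt\alpha$. Since $\epsilon$ increases, it remains to prove that $Y'\le0$ wherever $Y>0$.

At such points $S>0$, because $T^2-R=2Se+e^2-\lambda^2$ and $e_0^2\le\lambda^2$. Therefore

$$R\le c+1,\qquad R-ST=\lambda^2-Se\ge e_0u,\qquad T^2-R\le Te_0 .$$

Using these relations and (12), we find

$$\frac{Y'}Y=\frac{3b}{v(v+3)}-\frac{2T}{T^2-R}\Big[\epsilon+\frac{R-ST}{vR}\Big]\le\frac3{v(v+3)}-\frac{2\epsilon_0}{e_0}-\Big(\frac1v-\frac1c\Big).$$

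By (14) and the inequality $3(\alpha+\sqrt\alpha)\le4\alpha+2=c+3$,

$$\frac{2\epsilon_0}{e_0}\ge\frac1{c(\alpha+\sqrt\alpha)}\ge\frac1c-\frac1{c+3}.$$

Thus $Y'/Y\le1/(c+3)-1/(v+3)\le0$, and (15) is proved.

**Coulomb inequalities for $B=A_0$.** The point $x_\nu=z_\nu^2/4$ is the unique solution of $S_\nu(x)=x$ in $(0,a)$. The Bessel recurrences give $z_2=j_0$, so $A_0=x_2/x_\nu$.

From (10) and $b\le1$ we have $x/c\le u\le x/(c-x)$ for $x<c$. This yields $4c/11<x_\nu\le c/2$. By (13) and (14),

$$S_2(Ax_\nu)-Ax_\nu\le e_0-(A-1)x_\nu<0,$$

so $Ax_\nu>x_2$. Also $A/A_0=(j_2/j_0)^2x_\nu/a<\frac12(j_2/j_0)^2<3$. Hence

$$A/3<A_0<A. \tag{16}$$

On $(0,x_\nu]$ introduce

$$K=\frac{x(1+1/v)}R=1-\frac{2(S-x)}R,\qquad \beta=\frac S{v+1}\in(0,\tfrac12).$$

Equations (11) give $x/(vS)=2K/[1-K+(1+K)v]$, and then

$$\begin{aligned}\dot K&=2K[1-(1-K)\beta],\\ \dot v&=-v(v+1)(1-2\beta),\\ \dot\beta&=\beta\Big[v(1-2\beta)-\frac{2K}{1-K+(1+K)v}\Big].\end{aligned} \tag{17}$$

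This system does not contain $\nu$, and it also holds for $\nu=2$.

The variable $K$ increases from $0$ to $1$, so we may take it as the independent variable. Then $dv/dK$ increases with $\beta$, and $d\beta/dK$ increases with $v$. By Kamke's comparison theorem [15], such a system preserves the componentwise order of its solutions. For small $K$,

$$x=cK+O(K^2),\qquad v=c+O(K),\qquad \beta=\frac12-\frac K{(c+1)^2}+O(K^2).$$

Thus $v$ and $\beta$ start below their values for $\nu=2$, and they stay below. Consequently

$$\ln\frac{x_\nu}x=\int_K^1\frac{dK}{2K[1-(1-K)\beta]}$$

is no larger than for $\nu=2$ at the same $K$. Indicating the order by a subscript, this says $K_\nu(x)\le K_2(A_0x)$. The limit $x\to0$ gives $A_0\ge3/c$.

Now let $T=S_2(A_0x)$, $\hat v=-A_0/T'$ and

$$p_0=\frac{1-S'}{A_0-T'}=\frac{1+1/v}{A_0(1+1/\hat v)}=\frac{K_\nu(x)\,R}{K_2(A_0x)\,T^2}.$$

By (13) and (16), $S\le T$. The functions $v$ and $\hat v$ solve the second equation in (11), with $S$ and $T$ respectively, and $v(0)<\hat v(0)$. So $v\le\hat v$. We have shown that on $(0,x_\nu]$

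$$0<S\le T,\qquad A_0p_0\ge1,\qquad p_0T^2\le R,\qquad \alpha A_0\ge1. \tag{18}$$

**The first S-wave level.** We return to arbitrary $\phi$ and take $k=-1$. For a locally Lipschitz function $\sigma$, define the defect

$$\mathcal D=2\sigma-x-\phi(\sigma^2+\lambda^2)-\dot\sigma . \tag{19}$$

If $\mathcal D\ge0$ almost everywhere and $\sigma=s$ near the origin, then $s\ge\sigma$ for as long as $\sigma$ is finite. We shall build $\sigma$ from the Schrödinger solution for the same $\phi$.

Take $B=A_0$ and suppose $n_0(A_0)=0$. Then $\hat F$ is positive and concave on the half-line, hence nondecreasing. Also $\hat H>0$, since $(x\hat H)'=\phi\hat F$. Thus $y=h-A_0x=\dot{\hat F}/\hat H$ is nonnegative, and it obeys $\dot y=2y-\phi h^2$.

Define a Lipschitz function $\Phi\ge0$ on $[0,\infty)$ by

$$\Phi\big(T(\tau)-A_0\tau\big)=S(\tau)-\tau\quad(0\le\tau\le x_\nu),\qquad\Phi(y)=\alpha y\quad(y\ge2).$$

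Put $\sigma=x+\Phi(y)$, which equals $s$ near the origin. Almost everywhere on the set $y\ge2$,

$$\mathcal D=\phi\big[\alpha(1-\alpha)(y^2-4)+2\alpha(A_0-1)xy+(\alpha A_0^2-1)x^2\big]\ge0 .$$

Where $y<2$, write $y=T(\tau)-A_0\tau$ and evaluate $S,T,R,p_0$ at $\tau$. Since $h$ lies above its Coulomb value, $\Delta=x-\tau\ge0$. We have

$$h=T+A_0\Delta,\qquad\sigma=S+\Delta,\qquad\Phi'=p_0 .$$

Equation (11) gives $2(\Phi-p_0y)=R-p_0T^2$. By (18), $p_0h^2-\sigma^2\ge p_0T^2-S^2$. Therefore

$$\mathcal D=2(\Phi-p_0y)+\phi\,(p_0h^2-\sigma^2-\lambda^2)\ge(1-\phi)(R-p_0T^2)\ge0 .$$

Hence $s\ge\sigma>0$ everywhere, and $F$ has no zero. We conclude that

$$N_{-1}\ge1\quad\Longrightarrow\quad n_0(A_0)\ge1. \tag{20}$$

**The higher S-wave levels.** Keep $k=-1$ and take $B=A$. Let $X\in[a,\infty]$ be the first zero of $\hat H$. The function $T(\tau)/\sqrt\tau$ decreases from $+\infty$ to $-\infty$ on $(0,a)$. For $x<X$ we can therefore define $\tau$, $\rho$ and $\sigma$ by

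$$\frac h{\sqrt x}=\frac{T(\tau)}{\sqrt\tau},\qquad\rho=\sqrt{x/\tau},\qquad\sigma=\rho\,S(\tau).$$

Again $\sigma=s$ near the origin, and $\rho\ge1$ because $h$ lies above its Coulomb value. Differentiation gives $\dot\sigma=\sigma/2+p\,(\dot h-h/2)$. With all Coulomb quantities evaluated at $\tau$,

$$\frac{\mathcal D}{\rho^2}=\frac{3(S-pT)}{2\rho}+(Ap-1)\tau+\phi\Big(pT^2-S^2-\frac{\lambda^2}{\rho^2}\Big).$$

By the first inequality in (15), the right side is smallest at $\rho=1$. By (11), its value there is $(1-\phi)(R-pT^2)$. This is nonnegative by the second inequality in (15).

It follows that $s\ge\sigma$, and so $\theta<\pi$, on $(0,X)$. Suppose $F$ has at least $d\ge2$ zeros. Then $\theta$ passes $\pi$, so $X$ is finite and $\hat\theta(X)=\pi\ge\theta(X)$. By (9) and (14), $\hat F$ has at least $d$ zeros. The case $d=1$ is covered by (20) and (16). Thus

$$N_{-1}\le n_0(A). \tag{21}$$

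**The $P_{1/2}$ levels.** Take $k=1$ and $B=A$. On $(0,a)$, Eq. (7) gives $S-2\le s<0$ and $T-2\le h<0$. Hence $\dot H/H=1+\phi s\ge S-1$, which is the Coulomb value of $\dot H/H$. The same holds for $\hat H$. Therefore

$$\omega=\frac{H\hat H}{J_\nu(2\sqrt x)\,J_2(2\sqrt{Ax})}$$

is positive and nondecreasing.

The Wronskian $W=F\hat H-\hat FH$ vanishes at the origin and satisfies $\dot W=[(A-1)x-\lambda^2\phi]H\hat H$. Thus

$$W(a)\ge\int_0^a\big[(A-1)x-\lambda^2\big]\,\omega\,J_\nu(2\sqrt x)J_2(2\sqrt{Ax})\,\frac{dx}x .$$

For constant $\omega$ this integral is zero, because $W(a)=0$ in the Coulomb case. The bracket changes sign once, from negative to positive. So the integral is nonnegative for nondecreasing $\omega$.

Both angles lie in $[\pi/2,\pi]$ at $x=a$, and $W$ has the sign of $\sin(\hat\theta-\theta)$. Hence $\hat\theta(a)\ge\theta(a)$, and (9) gives

$$N_1\le n_1(A). \tag{22}$$

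**The remaining partial waves.** For $|k|\ge2$ a Hardy inequality of the type used in [16] is enough. Let $F$ now be a test function with $q[F]<0$, and put $P=\int\phi F^2dt$. Let $Z$ be the solution of

$$-Z''+\frac{l(l+1)}{x^2}Z=\frac{\phi F}x$$

that behaves as $x^{l+1}$ at the origin and as $x^{-l}$ at infinity. Set $G=-(\dot Z+kZ)/x$. Then $\dot G-kG=\phi F$, and integration by parts gives

$$k^2\!\int G^2dt\le P,\qquad P=-\int G(\dot F+kF)\,dt,\qquad M\equiv\int xG^2dt=\int\phi FZ\,dt .$$

The Cauchy–Schwarz inequality and $q[F]<0$ yield

$$P<\int(x+\lambda^2\phi)G^2dt\le M+\frac{\lambda^2}4P .$$

Since $1/A\le c/3\le1-\lambda^2/3$, we get $M>P/A$. A second use of Cauchy–Schwarz gives $\int\phi Z^2dt\ge M^2/P>M/A$, that is, $q_A[Z]<0$. The linear map $F\mapsto Z$ thus carries a negative space of $q$ to a negative space of $q_A$ of the same dimension. Hence

$$N_k\le n_l(A)\qquad(|k|\ge2). \tag{23}$$

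We can now extend (20) to all partial waves. If $N_k\ge1$ for some $k\ne-1$, then $n_l(A)\ge1$ with $l\ge1$. The zero-energy Green function $x_<^{l+1}x_>^{-l}/(2l+1)$ is positive and at most one third of the S-wave Green function $x_<$. The Birman–Schwinger principle gives $n_0(A/3)\ge1$, and (16) gives $n_0(A_0)\ge1$.

**Optimality.** Take the truncated Coulomb potential, with $\phi=1$ for $x<L$ and $\phi=0$ beyond.

For $k=-1$, $F$ is linear outside, with slope $H(L)[S(L)-L]/L$. The first Dirac level therefore appears when $L$ passes $x_\nu$. The first Schrödinger level appears when $BL$ passes $x_2$. So (20) fails for every constant smaller than $A_0$.

For $k=1$, $H$ is proportional to $x$ outside, and $(xF)'=-xH$. The function $F$, negative near the origin, first acquires a zero when $H(L)$ becomes negative. This happens when $L$ passes $j_\nu^2/4$. In the Schrödinger equation it happens when $BL$ passes $j_2^2/4$. So (22) fails for every constant smaller than $A$.

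We have arrived at the main result.

> **Theorem.** For every potential (1) and every $k$,
> $$n_l(1)\le N_k\le n_l(A).$$
> If the Dirac equation with $V$ has a bound state, so does the Schrödinger equation with $A_0V$. For each $\lambda\in(0,1]$, the constants $A$ and $A_0$ of Eq. (2) are the smallest for which these statements hold.

The class (1) grows with $\lambda$, so both constants are largest at $\lambda=1$. There $j_0=2.4048$, $j_2=5.1356$ and $z_0=1.317$, which gives

$$A_0=3.33\ldots,\qquad A=4.56\ldots \tag{24}$$

**The Yukawa potential.** Put $z=\mu r$, so that $\phi=\exp(-z)$ and $x=2z/w$, and write $D=x+\lambda^2\phi$. The form $q$ decreases with $\lambda$ and increases with $w$. The threshold $w_{\max}(\lambda)$ of every level is therefore a nondecreasing function of $\lambda$. We now bound it at $\lambda=1$.

For $k=-1$ and any positive $\sigma$ with defect (19), integration by parts gives

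$$q[F]=\int\Big[\frac{(\dot F-F+DF/\sigma)^2}D+\frac{\mathcal D F^2}{\sigma^2}\Big]dt .$$

Choose $w=16/9$ and $\sigma=\frac98z+(1+\frac38z)^{-1}$. Keeping the terms of the exponential series through order $z^4$, we find

$$\begin{aligned}\exp(z)\big(1+\tfrac38z\big)^2\mathcal D&=\exp(z)\big(2+\tfrac98z\big)-2-3z-\tfrac94z^2-\tfrac{243}{256}z^3-\tfrac{729}{4096}z^4\\&\ge\tfrac z{16}\big(2-2z-z^2+\tfrac43z^3\big).\end{aligned}$$

On $z\ge0$ the cubic has minimum $1/3$, attained at $z=1$. So $N_{-1}=0$. For $l\ge1$ we have $\frac98Az\exp(-z)<2\le l(l+1)$. The centrifugal term then dominates the potential, so $n_l(A)=0$, and $N_k=0$ by the theorem. Consequently

$$\text{for }\lambda\le1\text{ there is no bound state if }\ \frac\mu m\ge\frac{16}9\,\lambda . \tag{25}$$

For a bound in the other direction, suppose that a function $\eta$ vanishing at both ends satisfies

$$\int\frac{(\dot\eta-k\eta)^2}\phi\,dt<I\equiv\int D\eta^2dt . \tag{26}$$

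Let $F$ be the solution of $\dot F+kF=-D\eta$ with $\int F'^2dx<\infty$. Then $I=\int F(\dot\eta-k\eta)\,dt$. By Cauchy–Schwarz, $\int\phi F^2dt>I$, which means $q[F]<0$.

We use $\eta=\eta_0\min\{1,(z/\delta)^\delta\}$ with $\eta_0(0)=1$, and let $\delta\to0$. For $\lambda=1$ and $k=\pm1$, the region $z<\delta$ contributes $-k$ to the left side of (26) minus the right side. So binding occurs if

$$\frac2w\int\eta_0^2\,dz>-k+\int\big[\exp(z)(\dot\eta_0-k\eta_0)^2-\exp(-z)\,\eta_0^2\big]\frac{dz}z .$$

For $k=-1$ and $\eta_0=[1-\exp(-z)]/z$, the two integrals are $2\ln2$ and $\frac92\ln3-4\ln2-\frac32$. For $k=1$ and $\eta_0=\exp(-2z)$, they are $\frac14$ and $\ln\frac53+\frac{16}9$. At $\lambda=1$ the lowest level of each wave thus obeys

$$1.659<\frac{8\ln2}{9\ln3-8\ln2-1}\le\Big(\frac\mu m\Big)_{\max}^{S_{1/2}}\le\frac{16}9, \tag{27}$$

$$\Big(\frac\mu m\Big)_{\max}^{P_{1/2}}\ge\frac1{2\ln\frac53+\frac{14}9}>0.388 . \tag{28}$$

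The interval (27) contains the numerical value $1.68$ of [3]. It proves that the threshold exceeds the Darwin estimate $1.54$ given there.

The Schrödinger threshold of the lowest P level is $0.2202$ [1]. By (28), this level is amplified by a factor of at least $1.76$, against about $1.41$ for the ground state.

## III. CONCLUSIONS

For central attractive potentials bounded by $\lambda/r$, the Dirac equation binds at least as well as the Schrödinger equation. It binds no better than the Schrödinger equation with the coupling multiplied by $A$, or by $A_0$ for the first bound state. Both factors remain finite at the critical coupling, and both are attained by the truncated Coulomb potential. The largest amplification belongs to a $P_{1/2}$ level.

Every upper limit on the number of Schrödinger bound states now has a Dirac counterpart. For example, Bargmann's inequality [5] gives

$$N_k\le\frac{2mA}{2l+1}\int_0^\infty r\,|V(r)|\,dr .$$

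Likewise, a mixture of Yukawa potentials with masses $\mu_i$ and positive couplings $\lambda_i$, where $\sum\lambda_i\le1$, can bind only if $2mA_0\sum\lambda_i/\mu_i\ge1$. The turn-over suggested by the Darwin term is therefore excluded for every such mixture and in every partial wave.

Our proof uses spherical symmetry, the sign of the potential and the threshold energy. We have not determined the optimal constants for non-central potentials, for potentials with a repulsive part, or at a fixed nonzero binding energy.
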